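\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{hormander}{H\"ormander's estimate}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HoLk}{H^0(L^k)}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Cbb}{\mathbb C}

\title[Fekete points without the Bergman kernel]{Equidistribution of Fekete points\\ without the Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimates of Lev and Ortega-Cerd\`a for the Fekete
points of a positive line bundle: the discrepancy bound on balls, down to the
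microscopic scale, and the optimal rate of convergence in the
Kantorovich-Wasserstein distance. The original proof rests on the asymptotics of
the Bergman kernel on the diagonal and on its decay off the diagonal. We use
neither. The kernel is replaced by the exponential of a quadratic Taylor
polynomial, and the two properties needed from it follow from Lagrange
interpolation and the mean value property. The only tool from complex geometry
is H\"ormander's $L^2$ estimate, applied once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Consider a compact connected complex manifold $X$ of dimension $n$, and a
holomorphic line bundle $L$ over it with a smooth hermitian metric $\phi$ of
positive curvature. Write $\HoLk$ for the space of holomorphic sections of
$L^k$, and let $s_1,\dots,s_N$ be a basis of this space, where $N=N_k\ge1$.
A set $\Fcal_k=\{x_1,\dots,x_N\}\subset X$ at which the norm of
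$\det(s_i(x_j))$, measured with the metric $k\phi$ in each variable, is as large
as possible is known as a \emph{Fekete configuration}. We want to compare the
probability measures
\[
\mu_k=\frac1N\sum_{\lambda\in\Fcal_k}\delta_\lambda
\qquad\text{and}\qquad
\nu=\frac{(i\ddbar\phi)^n}{\int_X(i\ddbar\phi)^n}.
\]

The weak convergence $\mu_k\to\nu$ is contained in a general theorem of Berman,
Boucksom and Witt Nystr\"om \cite{BBWN11}. Lev and Ortega-Cerd\`a \cite{LOC16}
made it quantitative in two ways, and the purpose of this paper is to give a
simpler proof of both. Fix any hermitian metric on $X$, with distance $d$ and
open balls $B(x,r)$.

\begin{thm}\label{thm_balls}
There is a constant $C$ such that, for all $k$, all $x\in X$ and all $r>0$,
\begin{equation}\label{absolute}
\big|\mu_k(B(x,r))-\nu(B(x,r))\big|\le
\frac{C}{\sqrt k}\Big(r+\frac1{\sqrt k}\Big)^{2n-1}.
\end{equation}
In particular, uniformly in $x\in X$ and $r\ge1/\sqrt k$,
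\begin{equation}\label{relative}
\frac{\#(\Fcal_k\cap B(x,r))}{\#\Fcal_k}=
\Big(1+O\big((r\sqrt k\,)^{-1}\big)\Big)\,
\frac{\int_{B(x,r)}(i\ddbar\phi)^n}{\int_X(i\ddbar\phi)^n}.
\end{equation}
\end{thm}

Formula \eqref{relative} is Theorem~1 of \cite{LOC16}. It is written there for
all $r>0$, but a restriction $r\gtrsim1/\sqrt k$ has to be understood: if
$x\in\Fcal_k$ and $r\to0$, the right side tends to zero and the left side does
not. Inequality \eqref{absolute} is valid at every radius, and it gives
\eqref{relative} in the range $r\ge\eps/\sqrt k$ for any fixed $\eps>0$.

The second estimate concerns the Kantorovich-Wasserstein distance, which we use
in its dual form \cite[formula (6.3)]{Vil09}:
\[
W(\mu_k,\nu)=\sup\Big\{\Big|\int_X\psi\,d(\mu_k-\nu)\Big| :
|\psi(x)-\psi(y)|\le d(x,y)\text{ for all }x,y\Big\}.
\]

\begin{thm}\label{thm_wass}
There are constants $c,C>0$ such that, for all large $k$,
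\[
\frac c{\sqrt k}\le W(\mu_k,\nu)\le\frac C{\sqrt k}.
\]
\end{thm}

Dinh, Ma and Nguy\^en \cite{DMN17} later treated much more general weights and
compact sets by pluripotential methods; see also \cite{Wu26} for Riemann
surfaces. In the present setting those results give slower rates.

\subsection{}
The proof in \cite{LOC16} is a double counting argument, modelled on the
approach of Nitzan and Olevskii \cite{NO12} to Landau's density theorem. Each
point $\lambda\in\Fcal_k$ receives a complex weight concentrated near it, namely
the pointwise scalar product of its Lagrange section with the Bergman kernel at
$\lambda$. The weights are then summed over $\lambda$ and integrated over $X$,
in both orders. To extract information from this one needs two substantial
theorems: the Tian--Zelditch asymptotics of the kernel on the diagonal, with a
remainder term \cite{Tia90,Zel98}, and its decay away from the diagonal
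\cite{Ber03,Lin01}.

We keep the double counting and change the weights. In a chart, let
$\ell_\lambda$ be the Lagrange section of $\lambda$, and let $q(\,\cdot\,,y)$ be
the holomorphic part of the second order Taylor polynomial of $\phi$ at $y$. Our
weight is
\[
\ell_\lambda(y)\,e^{kq(\lambda,y)}.
\]
Its sum over $\lambda$ is the Lagrange interpolation formula for
$e^{kq(\cdot,y)}$, evaluated at $y$, so it is almost exactly $1$. As a function
of $y$, the weight is nearly a holomorphic function times a Gaussian centered at
$\lambda$, so its integral is given by the mean value property. The second
computation has a relative error $O(1/\sqrt k)$. Since $r\le\diam X$, this is
just the error that \eqref{relative} can absorb, and no finer asymptotics are
called for.

Both theorems on the Bergman kernel thus drop out, together with the integral
estimates for the kernel derived from them in \cite{LOC16}. The gradient
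estimate used there to separate the points is replaced by the Schwarz lemma.
We do not need the Riemann-Roch theorem either. What remains is H\"ormander's
estimate, on which the theory of the Bergman kernel is itself built.

The individual tools are classical. Lemma~\ref{lem_peak} is a form of the peak
section construction of Tian \cite{Tia90}. Using a Taylor polynomial in place of
a reproducing kernel, and exploiting its approximate symmetry, goes back to
Kerzman and Stein \cite{KS78}; for line bundles, compare \cite{BBS08}. Bounded
Lagrange sections were applied to the distribution of Fekete points in
\cite{MOC10,AOC12,LOC16}. Our observation is that the Taylor polynomial can be
put directly into the double counting, without being corrected to a reproducing
kernel.

\subsection{}
Section~\ref{sec_prelim} contains two Taylor formulas and the peak sections.
Section~\ref{sec_fekete} deals with the Lagrange sections and with separation.
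The weights are constructed in Section~\ref{sec_weights}, and the two theorems
are deduced in Section~\ref{sec_equi}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Charts and constants}
All constants, including those implicit in $\lesssim$ and $O(\cdot)$, depend only
on $X$, $L$ and their metrics. The positive constant $c$ may change from line to
line. We assume throughout that $k$ is large. For the finitely many remaining
values of $k$, Theorem~\ref{thm_balls} holds after increasing $C$.

Fix finitely many charts, each identified with the ball
$U=\{z\in\Cbb^n:|z|<2\}$, such that the unit balls $\{|z|<1\}$ cover $X$. We
require that the coordinates, and a trivialization of $L$, be defined on a
neighborhood of $\overline U$. In a chart, $\phi$ is a strictly plurisubharmonic
function and a section $s$ of $L^k$ is a function, with pointwise norm
\[
|s(x)|_{k\phi}=|s(x)|\,e^{-k\phi(x)/2}.
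\]
We write $D(y,t)$ for Euclidean balls and $m$ for Lebesgue measure. On $U$ the
distance $d$ is comparable to the Euclidean one, and $\nu$ is comparable to $m$.
Hence $\nu(B(x,r))$ is comparable to $r^{2n}$ for $r\le\diam X$.

\subsection{Two Taylor formulas}
For $x,y\in U$ and $h=x-y$, put
\[
q(x,y)=\sum_j\partial_j\phi(y)\,h_j+\frac12\sum_{j,l}\partial_j\partial_l\phi(y)\,h_jh_l,
\qquad
H_y(h)=\sum_{j,l}\partial_j\dbar_l\phi(y)\,h_j\bar h_l.
\]
Then $q$ is holomorphic in $x$, and $H_y(h)$ is comparable to $|h|^2$ by
positivity. We have
\begin{align}
\phi(x)-\phi(y)-2\re q(x,y)&=H_y(h)+O(|h|^3),\label{taylor1}\\
q(x,y)+q(y,x)&=-H_y(h)+O(|h|^3).\label{taylor2}
\end{align}
The first line is Taylor's formula. The left side of the second equals
\[
-\sum_j\big(\partial_j\phi(x)-\partial_j\phi(y)\big)h_j
+\sum_{j,l}\partial_j\partial_l\phi(y)\,h_jh_l+O(|h|^3),
\]
and \eqref{taylor2} follows by expanding $\partial_j\phi(x)$ to first order at
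$y$.

Fix $0<\delta<1/4$ so small that, in every chart, the remainders in
\eqref{taylor1} and \eqref{taylor2} have modulus at most $\frac14H_y(h)$ whenever
$|h|\le3\delta$.

\subsection{Peak sections}
We quote the following standard result.

\begin{hormander}
For large $k$, every smooth $\dbar$-closed $(0,1)$-form $\eta$ on $X$ with values
in $L^k$ can be written as $\eta=\dbar u$, where $u$ is a smooth section of $L^k$
and
\[
\int_X|u|_{k\phi}^2\,d\nu\lesssim\int_X|\eta|_{k\phi}^2\,d\nu.
\]
\end{hormander}

This is the $L^2$ estimate for $(n,1)$-forms \cite{Hor65,Dem82,Ber10}, applied to
the bundle $L^k\otimes K_X^{-1}$, whose curvature exceeds a fixed K\"ahler form
when $k$ is large.

For $y$ in the unit ball of a chart, let $g_y$ be the holomorphic section of $L^k$
over $U$ given by
\[
g_y(x)=e^{kq(x,y)+k\phi(y)/2}.
\]
By \eqref{taylor1}, $|g_y(x)|_{k\phi}\le e^{-ck|x-y|^2}$ on $D(y,3\delta)$.

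\begin{lemma}\label{lem_peak}
There is $p\in\HoLk$ such that
$\big|p-\1_{D(y,\delta)}\,g_y\big|_{k\phi}\lesssim e^{-ck}$ on all of $X$.
\end{lemma}

\begin{proof}
Let $\chi$ be a translate of a fixed smooth cutoff function, equal to $1$ on
$D(y,2\delta)$ and supported in $D(y,3\delta)$. The form
$\dbar(\chi g_y)=g_y\dbar\chi$ has pointwise norm $O(e^{-ck})$. So it equals
$\dbar u$ for a section $u$ of $L^2$ norm $O(e^{-ck})$, and $p=\chi g_y-u$ is
holomorphic.

Since $k\phi$ varies by $O(1)$ on a ball of radius $1/k$, the sub-mean value
inequality gives
\[
|s(x)|_{k\phi}^2\lesssim k^{2n}\int_{B(x,1/k)}|s|_{k\phi}^2\,d\nu
\]
for every section $s$ holomorphic on $B(x,1/k)$. If $x\in D(y,\delta)$, apply this
to $p-g_y$, which equals $-u$ on $B(x,1/k)$. If $x\notin D(y,\delta)$, apply it to
$p=\chi g_y-u$, noting that $|\chi g_y|_{k\phi}\lesssim e^{-ck}$ on $B(x,1/k)$.
\end{proof}

\section{Lagrange sections and separation}\label{sec_fekete}

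\subsection{}
The point evaluations span the dual of $\HoLk$, so the determinant
$\det(s_i(x_j))$ does not vanish at $\Fcal_k$. Letting one point
$\lambda\in\Fcal_k$ vary while the others stay fixed, we obtain a section
$\ell_\lambda\in\HoLk$, defined up to a constant factor. It vanishes on
$\Fcal_k\setminus\{\lambda\}$, and by maximality
\begin{equation}\label{lagrange_bound}
|\ell_\lambda(y)|_{k\phi}\le|\ell_\lambda(\lambda)|_{k\phi}\ne0,\qquad y\in X.
\end{equation}
These $N$ sections are linearly independent, so they form a basis, and
\begin{equation}\label{lagrange_formula}
s(y)=\sum_{\lambda\in\Fcal_k}\frac{s(\lambda)}{\ell_\lambda(\lambda)}\,\ell_\lambda(y),
\qquad s\in\HoLk.
\end{equation}

When working in a chart that contains $\lambda$, we scale $\ell_\lambda$ so that
$\ell_\lambda(\lambda)=1$ in its trivialization, and we put
\[
f_\lambda(y)=\ell_\lambda(y)\,e^{-kq(y,\lambda)}.
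\]
This function is holomorphic on $U$. By \eqref{lagrange_bound} we have
$|\ell_\lambda(y)|\le e^{k(\phi(y)-\phi(\lambda))/2}$, so \eqref{taylor1} gives
\begin{equation}\label{f_bound}
f_\lambda(\lambda)=1,\qquad
|f_\lambda(\lambda+h)|\le e^{\frac58kH_\lambda(h)}\quad(|h|<\delta).
\end{equation}

\subsection{}
The bound \eqref{f_bound} keeps the points apart.

\begin{lemma}\label{lem_sep}
We have $N\lesssim k^n$. For every $b>0$ there is a constant $C_b$ such that
\[
\sum_{\lambda\in\Fcal_k}e^{-bk\,d(\lambda,y)^2}\le C_b,\qquad y\in X.
\]
\end{lemma}

\begin{proof}
Take a chart in which $|\lambda|<1$. By \eqref{f_bound}, $|f_\lambda|\lesssim1$ on
$D(\lambda,1/\sqrt k)$, so the Schwarz lemma gives
$|f_\lambda(y)-1|\lesssim\sqrt k\,|y-\lambda|$ there. As $f_\lambda$ vanishes at
the other Fekete points, they are at distance $\gtrsim1/\sqrt k$ from $\lambda$.
Comparing volumes, we see that $N\lesssim k^n$ and that $B(y,j/\sqrt k)$ contains
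$O(j^{2n})$ Fekete points for $j=1,2,\dots$. The sum is therefore
$\lesssim\sum_jj^{2n}e^{-b(j-1)^2}$.
\end{proof}

\section{An approximate partition of unity}\label{sec_weights}

The next statement is the core of the proof. It divides the measure $\nu$ into
$N$ nearly equal complex parts, one around each Fekete point.

\begin{proposition}\label{prop_weights}
There are Borel functions $w_\lambda:X\to\Cbb$, $\lambda\in\Fcal_k$, such that
\begin{enumerate}
\addtolength{\itemsep}{4pt}
\item[{\rm(i)}] $|w_\lambda(y)|\le e^{-ck\,d(\lambda,y)^2}$ for all $\lambda$ and $y$;
\item[{\rm(ii)}] $\sum_{\lambda}w_\lambda(y)=1+O(e^{-ck})$ for all $y$;
\item[{\rm(iii)}] $N\int_Xw_\lambda\,d\nu=1+O(1/\sqrt k)$ for all $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each chart, define
\[
v_\lambda(y)=\ell_\lambda(y)\,e^{kq(\lambda,y)}
\qquad\text{if }\lambda,y\in U\text{ and }|y-\lambda|<\delta,
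\]
and $v_\lambda(y)=0$ otherwise. Take a smooth partition of unity subordinate to
the unit balls of the charts, and let $w_\lambda$ be the sum over the charts of
$\theta v_\lambda$, where $\theta$ is the corresponding member of the partition.
It is enough to prove (i) and (ii) for $v_\lambda$ at the points $|y|<1$ of one
chart.

\smallskip
(i) Let $y=\lambda+h$ with $|h|<\delta$. By \eqref{taylor2},
\[
v_\lambda(y)=f_\lambda(y)\,e^{k(q(y,\lambda)+q(\lambda,y))}
=f_\lambda(y)\,e^{-kH_\lambda(h)}\,e^{kE},
\]
where $|E|\le\frac14H_\lambda(h)$ and $|E|\lesssim|h|^3$. Using \eqref{f_bound}
and the inequality $|e^z-1|\le|z|e^{|z|}$, we get
\begin{equation}\label{v_bound}
|v_\lambda(y)|\le e^{-\frac18kH_\lambda(h)},\qquad
\big|v_\lambda(y)-f_\lambda(y)e^{-kH_\lambda(h)}\big|
\lesssim k|h|^3e^{-\frac18kH_\lambda(h)}.
\end{equation}
The first of these inequalities gives (i).

\smallskip
(ii) Apply \eqref{lagrange_formula} at $y$ to the section $p$ of
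Lemma~\ref{lem_peak}. In this identity, replace $p(y)$ and every $p(\lambda)$ by
the value of $\1_{D(y,\delta)}\,g_y$ at the same point. By \eqref{lagrange_bound},
each of these $N+1\lesssim k^n$ replacements causes an error of norm
$O(e^{-ck})$. The left side becomes $g_y(y)$, a vector of norm one, and the right
side becomes $g_y(y)\sum_\lambda v_\lambda(y)$. This proves (ii).

\smallskip
(iii) Let $\sigma=(i\ddbar\phi)^n/((2\pi)^nn!)$, a constant multiple of $\nu$. In
a chart $d\sigma=\rho\,dm$ with $\rho=\pi^{-n}\det(\partial_j\dbar_l\phi)$, and
diagonalizing $H_\lambda$ shows that
\begin{equation}\label{gauss}
k^n\rho(\lambda)\int_{\Cbb^n}e^{-kH_\lambda(h)}\,dm(h)=1.
\end{equation}
We claim that, for each chart,
\begin{equation}\label{column}
k^n\int_X\theta v_\lambda\,d\sigma=\theta(\lambda)+O(1/\sqrt k).
\end{equation}
We may assume that $\lambda\in U$ and $|\lambda|<1+\delta$, since otherwise
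$\theta v_\lambda$ and $\theta(\lambda)$ both vanish. By \eqref{v_bound}, and
because $\theta\rho$ is Lipschitz, the left side of \eqref{column} differs from
\[
\theta(\lambda)\,k^n\rho(\lambda)\int_{|h|<\delta}f_\lambda(\lambda+h)\,e^{-kH_\lambda(h)}\,dm(h)
\]
by at most a constant times
\[
k^n\int_{\Cbb^n}\big(|h|+k|h|^3\big)e^{-ck|h|^2}\,dm(h)\lesssim1/\sqrt k.
\]
The ball $|h|<\delta$ and the form $H_\lambda$ are invariant under
$h\mapsto e^{it}h$. Averaging over $t$, the mean value property lets us replace
$f_\lambda(\lambda+h)$ by $f_\lambda(\lambda)=1$. The region $|h|\ge\delta$
contributes only $O(e^{-ck})$ to \eqref{gauss}, so \eqref{column} follows.

Adding \eqref{column} over the charts gives
$k^n\sigma(X)\int_Xw_\lambda\,d\nu=1+O(1/\sqrt k)$. Summing this over $\lambda$
and using (ii) gives $k^n\sigma(X)=N(1+O(1/\sqrt k))$. These two relations prove
(iii).
\end{proof}

\section{The equidistribution estimates}\label{sec_equi}

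\subsection{}
Let $\psi$ be a bounded Borel function on $X$. By parts (iii) and (ii) of
Proposition~\ref{prop_weights}, respectively,
\begin{align*}
\int_X\psi\,d\mu_k&=\sum_\lambda\int_X\psi(\lambda)\,w_\lambda(y)\,d\nu(y)
+O\Big(\frac1{\sqrt k}\int_X|\psi|\,d\mu_k\Big),\\
\int_X\psi\,d\nu&=\sum_\lambda\int_X\psi(y)\,w_\lambda(y)\,d\nu(y)
+O\Big(\frac1{\sqrt k}\int_X|\psi|\,d\nu\Big).
\end{align*}
We subtract and apply (i). Half of the Gaussian exponent suffices to sum over
$\lambda$ by Lemma~\ref{lem_sep}, and we are left with
\begin{equation}\label{master}
\Big|\int_X\psi\,d(\mu_k-\nu)\Big|\lesssim
\int_X\max_{\lambda\in\Fcal_k}\Big(|\psi(\lambda)-\psi(y)|\,e^{-ck\,d(\lambda,y)^2}\Big)\,d\nu(y)
+\frac1{\sqrt k}\int_X|\psi|\,d(\mu_k+\nu).
\end{equation}
Both theorems come from this inequality.

\begin{proof}[Proof of Theorem~\ref{thm_balls}]
Write $B=B(x,r)$ and $\Delta=|\mu_k(B)-\nu(B)|$. We may suppose that
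$r\le\diam X$, as otherwise $\Delta=0$. Take $\psi=\1_B$ in \eqref{master}. If
$\psi(\lambda)\ne\psi(y)$, then $d(\lambda,y)\ge|d(x,y)-r|$. The first term on the
right of \eqref{master} is thus at most
\[
\int_Xe^{-ck(d(x,y)-r)^2}\,d\nu(y)\lesssim
\int_0^\infty e^{-ck(t-r)^2}\,t^{2n-1}\,dt\lesssim
\frac1{\sqrt k}\Big(r+\frac1{\sqrt k}\Big)^{2n-1}.
\]
Here we passed to geodesic polar coordinates: every $y$ is of the form
$\exp_x\xi$ with $|\xi|=d(x,y)$, and the Jacobian of $\exp_x$ is bounded on
$|\xi|\le\diam X$, uniformly in $x$.

The second term is at most $(2\nu(B)+\Delta)/\sqrt k$. Since $k$ is large,
$\Delta/\sqrt k$ can be absorbed in the left side, while
$\nu(B)\lesssim r^{2n}\lesssim r^{2n-1}$. This proves \eqref{absolute}. Dividing by
$\nu(B)\gtrsim r^{2n}$ gives \eqref{relative}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_wass}]
Let $\psi$ be $1$-Lipschitz. After subtracting a constant, $|\psi|\le\diam X$.
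Since $te^{-ckt^2}\lesssim1/\sqrt k$ for $t\ge0$, both terms on the right of
\eqref{master} are $O(1/\sqrt k)$. This is the upper bound.

The lower bound is the same volume count as in \cite{LOC16}. Because
$N\lesssim k^n$, there is a fixed $\eps>0$ for which the balls
$B(\lambda,\eps/\sqrt k)$, $\lambda\in\Fcal_k$, have total $\nu$-measure at most
$1/2$. The $1$-Lipschitz function $\psi=d(\,\cdot\,,\Fcal_k)$ then satisfies
$\int\psi\,d\mu_k=0$ and $\int\psi\,d\nu\ge\eps/(2\sqrt k)$.
\end{proof}

\subsection{}
We end with a consequence of having used so little.

\begin{remark}
Theorems~\ref{thm_balls} and~\ref{thm_wass} remain true for positive metrics of
class $C^3$. Three derivatives of $\phi$ suffice for \eqref{taylor1},
\eqref{taylor2} and the Lipschitz bound on $\rho$. H\"ormander's estimate needs
only a positive lower bound for the curvature, so at level $k$ it can be applied
to a smooth metric $\phi'$ that is $C^2$-close to $\phi$ and satisfies
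$k|\phi-\phi'|\le1$. For metrics of this class, the bound for $W(\mu_k,\nu)$
given by \cite[Theorem~1.7]{DMN17} is $O(k^{-1/12}(\log k)^{1/4})$.
\end{remark}

\begin{thebibliography}{BBWN11}

\bibitem[AOC12]{AOC12}
Y.~Ameur and J.~Ortega-Cerd\`a, \emph{Beurling--Landau densities of weighted
Fekete sets and correlation kernel estimates}, J. Funct. Anal. \textbf{263}
(2012), 1825--1861.

\bibitem[BBS08]{BBS08}
R.~Berman, B.~Berndtsson, and J.~Sj\"ostrand, \emph{A direct approach to Bergman
kernel asymptotics for positive line bundles}, Ark. Mat. \textbf{46} (2008),
197--217.

\bibitem[BBWN11]{BBWN11}
R.~Berman, S.~Boucksom, and D.~Witt~Nystr\"om, \emph{Fekete points and
convergence towards equilibrium measures on complex manifolds}, Acta Math.
\textbf{207} (2011), 1--27.

\bibitem[Ber03]{Ber03}
B.~Berndtsson, \emph{Bergman kernels related to Hermitian line bundles over
compact complex manifolds}, Contemp. Math., vol.~332, Amer. Math. Soc., 2003,
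pp.~1--17.

\bibitem[Ber10]{Ber10}
B.~Berndtsson, \emph{An introduction to things $\overline\partial$}, Analytic and
algebraic geometry, IAS/Park City Math. Ser., vol.~17, Amer. Math. Soc., 2010,
pp.~7--76.

\bibitem[Dem82]{Dem82}
J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un
fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e
k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{15}
(1982), 457--511.

\bibitem[DMN17]{DMN17}
T.-C.~Dinh, X.~Ma, and V.-A.~Nguy\^en, \emph{Equidistribution speed for Fekete
points associated with an ample line bundle}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{50} (2017), 545--578. Cited from arXiv:1505.08050.

\bibitem[H\"or65]{Hor65}
L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the
$\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[KS78]{KS78}
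N.~Kerzman and E.~M.~Stein, \emph{The Szeg\"o kernel in terms of
Cauchy-Fantappi\`e kernels}, Duke Math. J. \textbf{45} (1978), 197--224.

\bibitem[LOC16]{LOC16}
N.~Lev and J.~Ortega-Cerd\`a, \emph{Equidistribution estimates for Fekete points
on complex manifolds}, J. Eur. Math. Soc. \textbf{18} (2016), 425--464. Cited
from arXiv:1210.8059.

\bibitem[Lin01]{Lin01}
N.~Lindholm, \emph{Sampling in weighted $L^p$ spaces of entire functions in
$\mathbb C^n$ and estimates of the Bergman kernel}, J. Funct. Anal. \textbf{182}
(2001), 390--426.

\bibitem[MOC10]{MOC10}
J.~Marzo and J.~Ortega-Cerd\`a, \emph{Equidistribution of Fekete points on the
sphere}, Constr. Approx. \textbf{32} (2010), 513--521.

\bibitem[NO12]{NO12}
S.~Nitzan and A.~Olevskii, \emph{Revisiting Landau's density theorems for
Paley--Wiener spaces}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012),
509--512.

\bibitem[Tia90]{Tia90}
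G.~Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds},
J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem[Vil09]{Vil09}
C.~Villani, \emph{Optimal transport, old and new}, Grundlehren Math. Wiss.,
vol.~338, Springer, 2009.

\bibitem[Wu26]{Wu26}
H.~Wu, \emph{Growth rate of balls of holomorphic sections on compact Riemann
surfaces}, arXiv:2604.12333, 2026.

\bibitem[Zel98]{Zel98}
S.~Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res.
Notices (1998), no.~6, 317--331.

\end{thebibliography}
\end{document}
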